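\documentclass[reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The exact level repulsion exponent and localization measure as functions of the classical transport time in the diffusive model of the stadium billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the nearly circular stadium billiard the level repulsion exponent $\beta$ and the entropy localization measure $A$ have been fitted by rational functions of $\al=t_H/t_T$, the ratio of the Heisenberg time to the classical transport time. We derive both functions, without adjustable parameters, for the time-reversal invariant multichannel wire that has the same local conductance and density of states as the billiard. The diffusion constant vanishes at the whispering gallery edge, and we prove that this produces a true fractional power law at arbitrarily small spacings, with $\beta=\min(1,\al/8)$. Thus linear repulsion sets in at a sharp threshold, $\al=8$. The bounds are uniform in the number of channels. We also obtain an exact formula for $A$. It lies between two explicit rational functions of $\al$, but is not of the fitted form. The results are proved for the wire. Their application to the billiard rests on a universality hypothesis, which we state but do not prove.
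\end{abstract}

\maketitle

\section{Introduction}

Quantum interference stops classical chaotic diffusion if the Heisenberg time $t_H$ is shorter than the transport time $t_T$. The eigenstates are then localized, and the level spacing distribution $P(S)$ lies between the Poisson and Wigner laws. Izrailev \cite{Izr} described this regime in the kicked rotator by a fractional repulsion, $P(S)\propto S^\beta$, with $\beta$ determined by the degree of localization. In the stadium billiard the same regime was found by Borgonovi, Casati and Li \cite{BCL}.

Batisti\'c, Lozej and Robnik \cite{BLR} computed the spectra and the Poincar\'e-Husimi functions of many stadia. They fitted the exponent $\beta$ and the entropy localization measure $A$ by
\begin{equation}\label{fit}
\beta=\beta_\infty\frac{s\al}{1+s\al},\qquad A=A_\infty\frac{s\al}{1+s\al},
\end{equation}
where $\al=t_H/t_T$, $\beta_\infty=0.98$, $A_\infty=0.58$ and $s\approx0.2$. They left the explanation as an open problem. The later studies of localization in billiards known to us are also numerical \cite{BLR2,Loz,Orel}.

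The analytical theory is that of disordered wires, onto which Frahm mapped a nearly circular rough billiard \cite{Frahm}. For a homogeneous wire, Fyodorov and Mirlin derived a rational law for the participation ratio and found that the entropy length follows it only approximately \cite{FM,Mirlin}. In such a wire weak localization changes the prefactor of the level repulsion but not its exponent \cite{KM}. Recently Ghosal and Remy \cite{GR} constructed the crossover between the Poisson and random matrix statistics for homogeneous band matrices of the unitary class.

True fractional exponents are known in other settings. B\"acker et al.\ \cite{BKLM} derived one from tunneling into regular islands, which the stadium does not have. A single-channel chain with suitably varying disorder gives the log-gas with any $\beta>0$ \cite{DE,KS,VV}. Its exponent does not saturate at $1$, whereas a chaotic billiard has many channels and tends to the Gaussian orthogonal ensemble. Rider and Valk\'o \cite{RV} solved special multichannel versions of this chain, and noted that the theory in the bulk of the spectrum had not been developed.

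The open question is whether localized chaotic states have a fractional exponent at all as $S\to0$, and how it depends on $\al$. In this paper we answer it for the wire with the classical diffusion law of the stadium. We show that
\begin{equation}\label{main1}
\beta=\min\left(1,\frac{\al}{8}\right),
\end{equation}
\begin{equation}\label{main2}
A=\frac{\pi}{2}e^{\gamma-3/2}\frac{\al}{\al+\al_*(\al)},\quad 8\le\al_*\le12\pi e^{-\gamma},
\end{equation}
where $\gamma$ is Euler's constant. We give an exact formula for $\al_*(\al)$ and evaluate its limits, $\al_*(0)=13.90$ and $\al_*(\infty)=11.03$. The main new step is a pair of bounds on the spacing distribution that hold uniformly in the number of channels.

\section{The billiard system and the multichannel wire}

The stadium consists of two unit semicircles joined by segments of length $\ep\ll1$. We consider one symmetry class at wavenumber $k$. Let $p\in[0,1]$ be the modulus of the sine of the reflection angle, which is the scaled angular momentum. Its classical distribution $\varrho$ evolves with the number of collisions $t$ according to
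\begin{equation}\label{diff}
\partial_t\varrho=D\,\partial_p\left[(1-p^2)\partial_p\varrho\right],\qquad D=\frac1{6N_T}.
\end{equation}
This law is established numerically \cite{CP,LR}. The transport time $N_T$ is the exponential relaxation time of $\av{p^2}$, and $\al=2k/N_T$ \cite{BLR}.

The resistance to diffusion is uniform in the coordinate $x=\operatorname{artanh}p$, so the whispering gallery edge $p=1$ lies at $x=\infty$. The density of states is proportional to the time between collisions, that is, to $\sqrt{1-p^2}$. After normalization it is
\begin{equation}\label{w}
\frac4\pi\sqrt{1-p^2}\,dp=w(x)\,dx,\qquad w(x)=\frac4\pi\sech^3x .
\end{equation}

As the quantum model we take the isotropic wire of Dorokhov, Mello, Pereyra and Kumar \cite{DMPK}. It has $N\ge2$ channels and occupies $0\le x\le X$, with $X\ge2$. We normalize $w$ on this interval. The right-moving amplitudes $\psi\in\mathbb C^N$ obey the Stratonovich equation
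\begin{equation}\label{wire}
d\psi=\frac{i v}{2}\psi\,dx+dK\circ\bar\psi,\qquad v=\frac{2\pi\lambda w(x)}{N}.
\end{equation}
Here $\lambda$ is the unfolded energy. The left-moving amplitudes are the complex conjugates $\bar\psi$, by time reversal symmetry. The backscattering $K$ is a complex symmetric Brownian motion with $\av{dK_{ab}dK_{cd}}=0$ and
\begin{equation}\label{noise}
\av{dK_{ab}\,d\bar K_{cd}}=\frac\ka4(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,dx .
\end{equation}
The ends are closed by $\psi(0)=V_0\bar\psi(0)$ and $\psi(X)=V\bar\psi(X)$. The matrices $V_0$ and $V$ are drawn independently from the circular orthogonal ensemble (COE). The energy levels are the values of $\lambda$ for which a nonzero solution exists.

The ensemble is invariant under unitary changes of basis. Multiplying $\psi$ by $\exp(-i\pi\lambda_0N^{-1}\int_0^xw)$ shifts $\lambda$ by $\lambda_0$ and changes $dK$ and $V$ only by phases. Hence the level sequence is stationary. Its density is $1$, as we shall see.

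\section{The role of the classical transport time}
\label{sec3}

The parameter $\ka$ is fixed by matching the classical conductances. In the wire the backscattering rate per unit length is $\ka(N+1)/4$. A segment of length $\ell$ therefore has the Ohmic conductance
\[
\frac{N}{1+\ka(N+1)\ell/4}\to\frac{4}{\ka\ell}\qquad(N\to\infty).
\]
One symmetry class of the billiard has $k/2$ angular momentum states in $0\le p\le1$. By Eq.~(\ref{diff}), a unit difference of their occupation across a layer drives the current
\[
\frac k2\,D\left(\int\frac{dp}{1-p^2}\right)^{-1}=\frac{kD}{2\ell}=\frac{\al}{24\,\ell}
\]
per collision. Equating the two expressions gives
\begin{equation}\label{kappa}
\ka=96/\al .
\end{equation}

The connection with the billiard is the following {\em universality hypothesis}.

(i) For $\ep\to0$ and $k\to\infty$ at fixed $\al$, the levels and the envelopes of the eigenstates are distributed as in the wire (\ref{w})--(\ref{kappa}) with $N,X\to\infty$.

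(ii) The Poincar\'e-Husimi function is the envelope multiplied by the usual fine-grained speckle, which is exponentially distributed with mean $1$.

This is the analogue, for a diffusive system, of the Bohigas-Giannoni-Schmit conjecture \cite{BGS}. We do not prove it. Part (i) is needed only to transfer our results to the billiard, and part (ii) only for the prefactor in Eq.~(\ref{main2}).

\section{The phase equation and the level spacings}

The solutions that satisfy the left boundary condition form the real $N$-dimensional space $\psi=U_\lambda(x)\bar\psi$, with $U_\lambda$ symmetric and unitary. From Eq.~(\ref{wire}), in It\^o form,
\begin{equation}\label{U}
dU=dK-U\,d\bar K\,U+\left[iv-\tfrac\ka4(N+1)\right]U\,dx .
\end{equation}
The levels are the zeros of $\det(U_\lambda(X)-V)$. Equation (\ref{wire}) also gives $d\,{\rm Im}(\psi^\dagger\partial_\lambda\psi)=(\pi w/N)|\psi|^2dx$, and hence
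\begin{equation}\label{mono}
\psi^\dagger\left(-i\,\partial_\lambda U\,U^{-1}\right)\psi=\frac{2\pi}N\int_0^xw|\psi|^2dx' .
\end{equation}
So all eigenphases increase with $\lambda$.

Fix $S>0$. Let $\theta_1\ge\dots\ge\theta_N$ be the eigenphases of $\Omega=U_S(x)U_0(x)^{-1}$, followed continuously from $0$ as $\lambda$ grows to $S$. They are positive for $x>0$. From now on $v=2\pi Sw/N$, and
\[
\sigma(\theta)=2\sin(\theta/2),\qquad\sigma_j=\sigma(\theta_j),\qquad z_j=e^{i\theta_j}.
\]
At a given $x$ choose the basis in which $U_0=1$ and $\Omega$ is diagonal. Then Eq.~(\ref{U}) gives
\begin{multline*}
d\Omega=(1-\Omega)dK+\Omega\,d\bar K(1-\Omega)+iv\Omega\,dx\\
+\tfrac\ka4\left[(N+1)(1-2\Omega)+\Omega\Tr\Omega+\Omega^2\right]dx .
\end{multline*}
In particular $(d\Omega_{jj})^2=-\ka z_j^2\sigma_j^2dx$, and for $j\ne l$ we have $d\Omega_{jl}d\Omega_{lj}=-\frac\ka4z_jz_l(\sigma_j^2+\sigma_l^2)dx$. We insert this in the second order perturbation formula
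\[
dz_j=d\Omega_{jj}+\sum_{l\ne j}\frac{d\Omega_{jl}\,d\Omega_{lj}}{z_j-z_l}.
\]
The phases $\theta_j$ then have independent noises $\sqrt\ka\,\sigma_jdB_j$ and the drifts
\[
v+\frac\ka4\sum_{l\ne j}\left[\sin\theta_l-\sin\theta_j+\frac{\sigma_j^2+\sigma_l^2}2\cot\frac{\theta_j-\theta_l}2\right].
\]
The bracket equals $2\sigma_j\sigma_l/\sigma(\theta_j-\theta_l)$. Thus the generator is
\begin{equation}\label{L}
L=\sum_j\left(v\partial_j+\frac\ka2\sigma_j^2\partial_j^2\right)+\frac\ka2\sum_{j<l}\frac{\sigma_j\sigma_l(\partial_j-\partial_l)}{\sigma(\theta_j-\theta_l)} .
\end{equation}
We apply it only to smooth symmetric functions, on which it is regular also at coinciding phases. Equations of this type are familiar for wires \cite{TBFM}. For $N=1$ it is the stochastic sine equation of Ref.~\cite{VV}.

Define
\[
\Theta=\sum_j\theta_j,\qquad m(x)=2\pi S\int_x^Xw,\qquad M=\Theta+m .
\]
By Eq.~(\ref{L}), $M$ is a martingale, with $dM=\sqrt\ka\sum_j\sigma_jdB_j$ and $M(0)=2\pi S$.

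Let $n$ be the number of levels in $(0,S]$. The subscript $x$ will denote conditioning on the part of the wire to the left of $x$. We need three facts:
\begin{equation}\label{count}
\av n_x=\frac M{2\pi},\quad \Pr\nolimits_x(n\ge1)\ge\frac{\theta_1}{2\pi},\quad\Pr\nolimits_x(n\ge2)\ge c\,\theta_2^3 .
\end{equation}
The two inequalities are asserted for $\theta_1<2\pi$.

The number $n$ counts the passages of the eigenphases of $V^{-1}U_\lambda(X)$ through $0$. Averaging over the overall phase of $V$ gives $\av n_X=\Theta(X)/2\pi$. The first fact follows because $M$ is a martingale. In particular $\av n=S$.

For the inequalities, note that the net number of passages depends only on the end points of the path of matrices and on the total change of the phase of the determinant. We may therefore raise $\lambda$ first on $[0,x]$ and then on $[x,X]$. The second stage adds a nonnegative number, by Eq.~(\ref{mono}). In the first stage we carry the right boundary condition back to $x$ at $\lambda=0$. By unitary invariance this gives a COE matrix, independent of the left part.

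Now take $U_0(x)=1$ and $U_S(x)$ diagonal. We may again change the path and begin by raising only the $l$ largest phases, together, from $0$ to $\theta_l$. The rest of the path adds a nonnegative number. Eliminating the other $N-l$ channels leaves a symmetric unitary $l\times l$ matrix. Its law is invariant under unitary changes of basis, so it belongs to the COE. Hence $n\ge l$ if all its eigenphases lie in $(0,\theta_l]$. For $l=1$ the probability of this is $\theta_1/2\pi$. For $l=2$ it is at least $c\,\theta_2^3$, because the joint density is proportional to the distance between the two eigenvalues. This proves Eq.~(\ref{count}).

Let $W(S)=\int_0^SP(S')dS'$ be the cumulative spacing distribution, and write $(y)_+=\max(y,0)$. The number of pairs of consecutive levels inside $(0,S]$ is $(n-1)_+$. By stationarity,
\begin{equation}\label{Delta}
\Delta(S):=\av{(n-1)_+}=\int_0^SW(S')\,dS' .
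\end{equation}
Since $(n-1)_+=n-1_{n\ge1}$, Eq.~(\ref{count}) gives, for $\theta_1<2\pi$,
\begin{equation}\label{pay}
\frac{M-2\pi}{2\pi}\le\av{(n-1)_+}_x\le\frac{M-\theta_1}{2\pi}.
\end{equation}
These relations hold also when $x$ is a stopping point.

\section{The scaling of $\beta$ with $\al$}

In this section we use only the property $c\,e^{-ax}\le w(x)\le Ce^{-ax}$. We put
\[
b=4a/\ka,\qquad\beta=\min(1,b),\qquad\mu(x)=Se^{-ax}.
\]
For the stadium $a=3$, so that $b=\al/8$. We show that for every $\zeta>0$ and all sufficiently small $S$,
\begin{equation}\label{thm}
\max\left(cS^2,\;cS^{1+b}-Ce^{-aX}\right)\le W(S)\le C_\zeta S^{1+\beta-\zeta}.
\end{equation}
The positive constants, the range of $S$, and all $O(\cdot)$ terms below are independent of $N\ge2$ and $X\ge2$. Thus, if we let $X\to\infty$ with $N$ fixed or growing in any way, every limiting distribution satisfies
\begin{equation}\label{exponent}
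\lim_{S\to0}\frac{\ln W(S)}{\ln S}=1+\beta .
\end{equation}
This is the precise meaning of Eq.~(\ref{main1}). Since $\Delta(S)/S\le W(S)\le\Delta(2S)/S$, it suffices to bound $\Delta$.

\subsection{The upper bound}

Fix $r$ with $1<r<\min(3/2,1+b/2)$. We prove $\Delta\le CS^{2r}$ by constructing a supermartingale. It is convenient to continue the wire beyond $X$ with $w=m=0$. This does not change the law of $n$, since a transported COE boundary condition is again COE.

Let $e_2=\sum_{j<l}\theta_j\theta_l$ and $R=\Theta-\theta_1$. Take a large constant $\Lambda$, such that in particular $m\le\Lambda\mu$, and define
\[
Y=e_2+\Lambda\mu M,\qquad\rho=Y/M,\qquad y=e_2/Y\in[0,1].
\]
From $2e_2\ge\Theta R$ we get $RM\le2e_2+mM$, and so
\begin{equation}\label{Rrho}
M-\theta_1=R+m\le2\rho .
\end{equation}
Our function is
\begin{equation}\label{u}
u=\rho^{\,r}h(M),\qquad h(M)=\sin^r\frac M4\,\cos^{1-r}\frac M4 .
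\end{equation}
Differentiation gives, for $0<M<2\pi$,
\begin{equation}\label{h}
0<\frac{\sigma h'}h\le r,\qquad\frac{\sigma^2h''}h=r(r-1)-\frac{\sigma^2}{16},
\end{equation}
where $\sigma=\sigma(M)$. We stop at the first point $\tau$ at which $\rho=\eta(2\pi-M)$, where $\eta$ is a small constant. Before $\tau$ we have $M<2\pi$.

By Eq.~(\ref{L}) the drift of $Y$ is
\begin{equation}\label{LY}
(N-1)v\Theta-a\Lambda\mu M-\frac\ka2\sum_{j<l}\sigma_j\sigma_l\frac{\theta_j-\theta_l}{\sigma(\theta_j-\theta_l)} .
\end{equation}
The first term is $O(Y/\Lambda)$, and the second equals $-\ka b(1-y)Y/4$. All terms of the sum are positive. We treat two regions, separated by a small constant $\delta$.

{\em The region $M\le\delta$.} The sum in Eq.~(\ref{LY}) is $e_2[1+O(\delta^2)]$. The noise of $Y$ is $\sqrt\ka\,Y\sum_jc_jdB_j$, with
\[
c_j=\sigma_j(\Theta-\theta_j+\Lambda\mu)/Y .
\]
We have $0\le c_j\le1$ and $\sum_jc_j\le1+y$. Hence $\sum_jc_j^2\le1+y$. Write $u=Y^rg(M)$, where $g=h/M^r$ is smooth, positive and even near $0$. Since $g'/g=O(M)$ and $g''/g=O(1)$, the terms with derivatives of $g$ contribute $O(\delta^2)u$. It\^o's formula now gives
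\begin{multline}\label{key}
\frac{(\partial_x+L)u}u\le\frac{\ka r}2\left[-y-\frac b2(1-y)+(r-1)(1+y)\right]\\+O(\delta^2)+O(1/\Lambda).
\end{multline}

{\em The region $M>\delta$.} Here the constants in $O(\eta)$ may depend on $\delta$. We use the elementary inequality
\begin{equation}\label{sin}
\sigma(\theta)\ge\theta(2\pi-\theta)/2\pi,\qquad0\le\theta\le2\pi .
\end{equation}
Together with Eq.~(\ref{Rrho}) it shows that $R+m=O(\eta)\sigma(M)$ before $\tau$. Consequently, for $l\ge2$, each of the ratios
\[
\frac{\theta_1}M,\quad\frac{\sigma_1}{\sigma(M)},\quad\frac{\sigma(\theta_1-\theta_l)}{\sigma(M)},\quad\frac{\sigma_l}{\theta_l},\quad\frac{e_2}{RM}
\]
is $1+O(\eta)$, and $R/\rho=y[1+O(\eta)]$. The terms with $j=1$ already make the sum in Eq.~(\ref{LY}) at least $e_2[1-O(\eta)]$.

The coefficient of $\sqrt\ka\,dB_j$ in $d\rho$ is
\[
\sigma_j\left[(\Theta-\theta_j)/M-e_2/M^2\right].
\]
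It is $O(\eta)R\sigma_1/M$ for $j=1$, and $\theta_j[1+O(\eta)]$ for $j\ge2$. Therefore
\begin{align*}
(d\rho)^2&\le\ka R^2[1+O(\eta)]\,dx,\\
d\rho\,dM&=O(\eta)R\,\sigma(M)\,dx,\\
(dM)^2&=\ka\,\sigma(M)^2[1+O(\eta)]\,dx .
\end{align*}
Since $Y=\rho M$, the relative drifts of $\rho$ and $Y$ differ by $O(\eta)$. By Eq.~(\ref{h}) the mixed term in It\^o's formula for $u$ is $O(\eta)u$. The two second derivatives contribute at most
\[
\left[\tfrac\ka2r(r-1)(y^2+1)+O(\eta)\right]u .
\]
As $y^2\le y$, we obtain Eq.~(\ref{key}) again, with $O(\eta)$ in place of $O(\delta^2)$.

The bracket in Eq.~(\ref{key}) equals
\begin{equation}\label{bracket}
(2r-3)\,y+\left(r-1-\frac b2\right)(1-y),
\end{equation}
and both coefficients are negative by the choice of $r$. We choose $\delta$ small, $\Lambda$ large, and then $\eta$ small. Then $(\partial_x+L)u\le-cu$ before $\tau$. Hence
\[
\av{u(\tau);\tau<\infty}\le u(0),\qquad\av{u(x);\tau>x}\le e^{-cx}u(0).
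\]
Initially $\rho=\Lambda S$ and $M=2\pi S$, so $u(0)\le CS^{2r}$.

It remains to compare $u$ with Eq.~(\ref{pay}). We have $h(M)\ge cM^r(2\pi-M)^{1-r}$. Let $S$ be so small that $\Lambda S\le\eta\pi/2$. At $\tau$, either $M\ge\pi$, or $\eta\pi\le\rho\le M/2+\Lambda S$. In both cases $M\ge\eta\pi$, and so
\[
u(\tau)\ge c\rho\ge c'(M-\theta_1).
\]
Before $\tau$ we have $M-\theta_1\le\sqrt{2\rho M}\le Cu^{1/2r}$. We apply Eq.~(\ref{pay}) at $\min(\tau,x)$ and use Jensen's inequality:
\[
\Delta(S)\le Cu(0)+C\left[e^{-cx}u(0)\right]^{1/2r}.
\]
Letting $x\to\infty$ gives $\Delta\le CS^{2r}$. Since $2r$ may be taken arbitrarily close to $2+\beta$, this is the upper bound in Eq.~(\ref{thm}).

\subsection{The lower bounds}

We first show that at $x=1$ two phases are of order $S$, however large $N$ is. Because $(d\Theta)^2\le\ka\Theta^2dx$, the standard moment inequalities give $\av{\sup_{x\le1}\Theta^l}\le C_lS^l$ for every $l$. We stop the process if $\Theta$ reaches $\pi$. The probability that this happens on $[0,1]$ is smaller than any power of $S$.

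Let $L_0$ be the operator (\ref{L}) with $\sigma(\theta)$ replaced by $\theta$. Let $Q_2$, $Q_{21}$, $Q_{211}$ and $Q_{22}$ be the monomial symmetric polynomials in the phases, for example $Q_{22}=\sum_{j<l}\theta_j^2\theta_l^2$. On each of them $L-L_0$ gives $O(\Theta^{d+2})$, where $d$ is the degree.

The pair operator $\theta_j\theta_l(\partial_j-\partial_l)/(\theta_j-\theta_l)$ annihilates $\theta_j+\theta_l$ and sends $\theta_j^2+\theta_l^2$ to $2\theta_j\theta_l$. It multiplies $\theta_j\theta_l$, $\theta_j\theta_l(\theta_j+\theta_l)$ and $\theta_j^2\theta_l^2$ by $-1$, $-1$ and $-2$, respectively. Dropping positive terms we find
\begin{align*}
L_0Q_2&\ge\ka\Theta^2/2,\\
L_0Q_{21}&\ge(N-1)vQ_2,\\
L_0Q_{211}&\ge(N-2)vQ_{21}-\ka Q_{211}/2,\\
L_0Q_{22}&\ge2vQ_{21}+\ka Q_{211}.
\end{align*}
On $[0,1]$ we have $Nv\ge cS$ and $\av{\Theta^2}\ge cS^2x^2$. Successive integration gives $\av{Q_{22}(1)}\ge cS^4$ for small $S$. In the last line we use the first term if $N=2$ and the second if $N\ge3$.

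Since $Q_{22}\le\theta_2\Theta^3$, for any $c_1>0$ we have
\[
Q_{22}\le c_1S\Theta^3+\Theta^4\,1_{\theta_2\ge c_1S}.
\]
For small $c_1$, the moment bounds and the Cauchy-Schwarz inequality yield
\begin{equation}\label{seed}
\Pr\left(\theta_2(1)\ge c_1S,\ \Theta(1)\le\pi\right)\ge c .
\end{equation}
With Eq.~(\ref{count}) this proves $\Delta\ge\Pr(n\ge2)\ge cS^3$, which is the first lower bound.

For the second, put $r=1+b/2$ and
\[
\tilde u=\mu^r\sum_j\tilde h(\theta_j),\qquad\tilde h(\theta)=\theta^r(2\pi-\theta)^{1-r}.
\]
The function $\tilde h$ is increasing and convex. Therefore the $v$ term and the pair terms in $L\tilde u$ are nonnegative. By Eq.~(\ref{sin}),
\[
\frac\ka2\,\frac{\sigma^2\tilde h''}{\tilde h}=\frac\ka2r(r-1)\left[\frac{2\pi\sigma(\theta)}{\theta(2\pi-\theta)}\right]^2\ge ar .
\]
This compensates the decay of $\mu^r$, so $(\partial_x+L)\tilde u\ge0$.

We start at $x=1$ on the event (\ref{seed}), where $\tilde u\ge cS^{2r}$. We stop when $\Theta$ reaches $2\pi-m/2$, or at $x=X-1$ if that comes first. Up to this point $m\ge c\mu$, and hence $\tilde u\le C\mu$. Thus $\tilde u$ is a bounded submartingale.

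The paths stopped at $X-1$ contribute at most $CSe^{-aX}$ to its mean. On the other paths $M-2\pi=m/2\ge c\tilde u$ at the stopping point. The left inequality in Eq.~(\ref{pay}) then gives
\[
\Delta(S)\ge cS^{2+b}-CSe^{-aX}.
\]
This completes the proof of Eq.~(\ref{thm}).

The infinite resistance of the edge is essential. If $X$ is held fixed while $S\to0$, the assumption on $w$ holds for every $a>0$, with constants depending on $X$. Equation (\ref{thm}) then gives the exponent $1$ for all $\ka$. So a homogeneous wire of finite length has no true fractional exponent, however strong the localization.

\section{The scaling of $A$ with $\al$}

We first find the law of the envelope $\phi(x)=\ln|\psi(x)/\psi(0)|^2$ of an eigenstate, where $|\psi/\psi(0)|$ means the ratio of the norms. For the homogeneous single-channel wire this law is due to Rifkind and Vir\'ag \cite{RiV}, whose argument we extend to $N$ channels. The corresponding results of the $\sigma$ model are reviewed in Ref.~\cite{Mirlin}.

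Fix $K$ and $V_0$, and use the basis in which $U_\lambda(X)=1$. The eigenphases of $V$ have density $N/2\pi$, and its eigenvectors are uniform on the real unit sphere. By Eq.~(\ref{mono}), the levels near $\lambda$ therefore sample the solutions with the weight $\int w|\psi|^2dx/|\psi(X)|^2$, the direction of $\psi(X)$ being uniform.

We change variables to the direction of $\psi(0)$. The Jacobian is $Je^{-N\phi(X)/2}$, where $J$ is the volume expansion factor of the space of solutions. The total weight becomes
\[
Z\,J\,e^{-(N+2)\phi(X)/2},\qquad Z=\int_0^Xw\,e^\phi\,dx .
\]
In a basis in which $U=1$ and $\psi$ points along the first axis, Eq.~(\ref{wire}) gives
\begin{align*}
d\phi&=2\,{\rm Re}\,dK_{11}+\tfrac12\ka N\,dx,\\
d\ln J&={\rm Re}\Tr dK+\tfrac18\ka N(N+1)\,dx .
\end{align*}
So $(\phi,\ln J)$ is a Brownian motion with constant drift. Its variances per unit length are $\ka$ and $\ka N/4$, and its covariance is $\ka/2$. The factor $Je^{-(N+2)\phi/2}$ has mean $1$. By Girsanov's theorem it changes the drift of $\phi$ to
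\[
\frac{\ka N}2+\frac\ka2-\frac{(N+2)\ka}2=-\frac\ka2 .
\]
Thus for every $N$ the average over eigenstates of a functional $\Phi$ is
\begin{equation}\label{palm}
\overline{\Phi}={\bf E}\left[Z\,\Phi(\phi)\right],\qquad\phi=\sqrt\ka\,B(x)-\frac{\ka x}2,
\end{equation}
where ${\bf E}$ averages over the standard Brownian motion $B$. Equivalently, one draws a center $x_0$ with density $w$ and takes $\phi=\sqrt\ka B-\ka|x-x_0|/2+{\rm const}$. We now set $X=\infty$.

The normalized envelope $f=e^\phi/Z$ has $\overline f=1$. By part (ii) of the hypothesis, the Poincar\'e-Husimi function is $H=\frac4\pi\sqrt{1-p^2}\,f\chi$, where $\chi$ is the speckle. Its mean agrees with the semiclassical result of Ref.~\cite{BFS}. The measure of Ref.~\cite{BLR} is $A=\exp(-\overline{\int H\ln H})$, the phase space having unit area. The mean of $\chi\ln\chi$ is $1-\gamma$, and $\int w\ln\sech x\,dx=\frac12-\ln2$. Therefore
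\begin{equation}\label{A}
A=A_\infty e^{-{\cal I}},\qquad A_\infty=\frac\pi2e^{\gamma-3/2}=0.624,
\end{equation}
where, by Eq.~(\ref{palm}) and ${\bf E}[\phi e^\phi]=\ka x/2$,
\begin{equation}\label{I}
{\cal I}=\overline{\int wf\ln f\,dx}=\frac\ka2\int xw\,dx-{\bf E}[Z\ln Z].
\end{equation}
This is the exact formula, and it defines $\al_*=\al(e^{\cal I}-1)$ in Eq.~(\ref{main2}).

To bound it, observe that $wf$ is the conditional density of $x_0$ given $\phi$. So ${\cal I}$ is the mutual information between $x_0$ and $\phi$. Let $F(x)=\int_0^xw$ and use the coordinate $t=F(x)$, in which $t_0=F(x_0)$ is uniform. Observing $\phi$ amounts to observing the step function $1_{t<t_0}$ in white noise of intensity $w/\ka$. Adding independent noise cannot increase the information. Hence $A$ is monotonic in $\al$.

The same argument compares different weights. As $w$ is log-concave, $w/(1-t)$ increases with $t$, from $4/\pi$ to $3$. For the weight $a'e^{-a'x}$ this ratio is the constant $a'$. So ${\cal I}$ lies between its values for $a'=3$ and $a'=4/\pi$.

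These values follow from Dufresne's identity \cite{Duf}: for $\omega>0$, the integral $\int_0^\infty e^{\sqrt\ka B-\omega x}dx$ has the law of $2/(\ka\Gamma_{2\omega/\ka})$, where $\Gamma_\nu$ is a gamma variable of shape $\nu$. For the exponential weight, $Z$ thus has the law of $\nu/\Gamma_{1+\nu}$ with $\nu=2a'/\ka$. Equation (\ref{I}) then gives
\[
{\cal I}=\frac1\nu+\Psi(\nu)-\ln\nu=\Psi(1+\nu)-\ln\nu,
\]
where $\Psi$ is the digamma function. For $\nu>0$ it satisfies $\nu+\frac12<e^{\Psi(1+\nu)}<\nu+e^{-\gamma}$ \cite{QG}. Our two values are $\nu=\al/16$ and $\nu=\al/12\pi$. Hence for all $\al$,
\begin{equation}\label{Abounds}
\frac{\al}{\al+12\pi e^{-\gamma}}\le\frac A{A_\infty}\le\frac\al{\al+8},
\end{equation}
which proves Eq.~(\ref{main2}).

For $\al\to\infty$ we use Duncan's theorem \cite{Dun}. It states that ${\cal I}$ equals $\ka/2$ times the integral over $x$ of the mean conditional variance of $1_{x<x_0}$, given $\phi$ on $[0,x]$. This variance is bounded by $F(1-F)$ and tends to it as $\ka\to0$. With $\sin\vartheta=\sech x$ we have $1-F=\frac2\pi(\vartheta-\sin\vartheta\cos\vartheta)$, and so
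\begin{multline}\label{large}
\al_*(\infty)=48\int_0^\infty F(1-F)\,dx\\
=48\left[\frac{2-4G}\pi+\frac{42\,\zeta_{\rm R}(3)-28}{3\pi^2}\right]=11.03 .
\end{multline}
Here $G$ is Catalan's constant and $\zeta_{\rm R}$ is the Riemann zeta function.

For $\al\to0$ we write
\[
{\cal I}=\overline{\ln f(x_0)}=-\overline{\ln\int w(x)\,e^{\phi(x)-\phi(x_0)}dx}.
\]
By Dufresne's identity on each side of $x_0$, the integral multiplied by $\ka$ tends in law to $2w(x_0)(1/\Gamma_1+1/\Gamma_1')$, with $\Gamma_1$ and $\Gamma_1'$ independent. The bound $|w'/w|\le3$ encloses it between integrals of the same type with $\omega=\ka/2\pm3$. This justifies taking the mean of the logarithm. The mean of $\ln(1/\Gamma_1+1/\Gamma_1')$ is $1+\gamma$, and $\int w\ln w\,dx=\frac32-\ln2\pi$. Therefore ${\cal I}=\ln(\pi\ka)-\frac52-\gamma+o(1)$, and
\begin{equation}\label{small}
\al_*(0)=96\pi e^{-5/2-\gamma}=13.90 .
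\end{equation}

The limits (\ref{large}) and (\ref{small}) differ, so no constant $s$ makes Eq.~(\ref{fit}) exact for $A$. On the other hand, Eq.~(\ref{Abounds}) explains why a fit of this form works well.

\section{Conclusions and discussion}

Our main conclusion is that inhomogeneous classical diffusion produces a true fractional level repulsion of localized chaotic states. For any number of channels $N\ge2$ the exponent is $\min(1,4a/\ka)$. It depends only on the conductance and on the rate $a$ at which the density of states decays towards the edge. With the classical law of the stadium it equals $\min(1,\al/8)$.

The two coefficients in Eq.~(\ref{bracket}) suggest a simple picture. One corresponds to the ordinary avoided crossings of two states. The other corresponds to crossings in which one state lies far out in the whispering gallery and is very weakly coupled. These dominate for $\al<8$.

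The results also settle the relation between $\beta$ and $A$ in the model. For strong localization they are proportional, with $\beta/A\to24e^{-1-2\gamma}=2.78$. However, the relation is not linear over the whole range, because $\beta$ reaches $1$ at $\al=8$, where $A\le A_\infty/2$. Linear repulsion therefore does not imply that the eigenstates are extended.

Three limitations should be stated. First, for the billiard itself the results are conditional on Eq.~(\ref{diff}) and on the hypothesis of Sec.~\ref{sec3}.

Second, our $\beta$ is the exponent at $S\to0$. The values reported in Ref.~\cite{BLR} come from Brody fits of the whole distribution. Such a fit may vary smoothly through $\al=8$, and we have not calculated it.

Third, the agreement with the published fits is only partial. Our $A_\infty=0.624$ is close to the fitted $0.58$. But the fitted scale $1/s\approx5$ is less than half of our limits $11.03$ and $13.90$, and lies outside the bounds (\ref{Abounds}). The fitted initial slope of $\beta$ is $0.2$, compared with our $1/8$. The data may not be asymptotic: the transport times of Ref.~\cite{BLR} scale as $\ep^{-2.3}$ rather than $\ep^{-5/2}$, and cantori are known to affect localization at such parameters \cite{CP2}. We have not verified this explanation.

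A direct test would be to measure the slope of $\ln W$ against $\ln S$ at small spacings, for decreasing $\ep$ at fixed $\al$. We predict that it approaches $1+\al/8$ for $\al<8$, and $2$ for $\al\ge8$.

\end{document}
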